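# Sort, shuffle, pad: a short proof of the secure lossy compression theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weinberger and Merhav proved that, in a Shannon cipher system with lossy compression, the best exponent of an eavesdropper's success probability is the minimum of the key rate and the blind-guessing exponent. We give a short proof. Its main step is one elementary lemma: the messages of any compressor, for any source, can be relabelled so that a one-time pad on part of the label attains this exponent. The lemma uses neither types nor information measures. The converse follows from Markov's inequality and needs none of the three regularity assumptions originally placed on the code.

## 1. The theorem

Logarithms are binary. The source $X=(X_1,\dots,X_n)$ is i.i.d. with law $P$ on a finite alphabet $\mathcal X$. The receiver and the eavesdropper have finite alphabets $\mathcal W,\mathcal Z$ and distortion measures $d_L:\mathcal X\times\mathcal W\to[0,\infty)$ and $d_E:\mathcal X\times\mathcal Z\to[0,\infty)$, extended to words by averaging. Under each measure, every source letter has a reproduction of distortion zero. Write $\rho_L(Q,D)$ and $\rho_E(Q,D)$ for the two rate-distortion functions.

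A *code* consists of a key-length function $k_n:\mathcal X^n\to\mathbb Z_{\ge0}$, an encoder $f_n:\mathcal X^n\times\{0,1\}^*\to\mathcal Y_n$, and a decoder $\varphi_n:\mathcal Y_n\times\{0,1\}^*\to\mathcal W^n$. The key $U$ is the first $k_n(X)$ bits of a stream of independent fair bits, independent of $X$. The cryptogram is $Y=f_n(X,U)$ and the reproduction is $W=\varphi_n(Y,U)$.

A sequence of codes satisfies the *compression constraint* $(R_L,D_L,E_L)$ if $\limsup\frac1n\log|\mathcal Y_n|\le R_L$ and, for every fixed key stream,
$$\liminf_{n\to\infty}-\tfrac1n\log\mathbb P[d_L(X,W)>D_L]\ge E_L.\tag{1}$$

The eavesdropper's success probability, called the exiguous-distortion probability in [1], is
$$p_n(D)=\max_{\sigma:\mathcal Y_n\to\mathcal Z^n}\mathbb P[d_E(X,\sigma(Y))\le D].$$
Let $\mathcal E^-(D)$ and $\mathcal E^+(D)$ be the lower and upper limits of $-\frac1n\log p_n(D)$. The *perfect-secrecy exponent* is
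$$E^*(D)=\min_Q\{\mathrm{KL}(Q\|P)+\rho_E(Q,D)\}.$$

Weinberger and Merhav [1] impose five properties.

- **(P1)** $k_n(x)\le n\log|\mathcal X|$ for all $x$.
- **(P2)** Given the type of $X$, the rate $k_n(X)/n$ converges in probability to a function of that type, uniformly over types.
- **(P3)** For each $x$, distinct keys give distinct cryptograms.
- **(P4)** $0<E_L\le\inf\{\mathrm{KL}(Q\|P):\rho_L(Q,D_L)>R_L\}$.
- **(P5)** For each $w\in\mathcal W^n$ there is $z(w)\in\mathcal Z^n$ such that $d_L(x,w)\le D$ implies $d_E(x,z(w))\le D$, for all $x$ and $D$.

**Theorem.** *Let $R,R_L,D_L,\delta\ge0$.*

**(a)** *Assume (P4). There is a sequence of codes with fixed key lengths $k_n\le nR$ that satisfies the compression constraint $(R_L+\delta,D_L,E_L)$ and (P1)–(P3), and has*
$$\mathcal E^-(D)\ge\min\{R,E^*(D)\}\qquad\text{for all }D\ge0.$$
*If $R\le\min\{\log|\mathcal X|,R_L+\delta\}$, then $k_n=\lfloor nR\rfloor$.*

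**(b)** *Assume $E_L>0$ and (P5). Every sequence of codes that satisfies the compression constraint $(R_L,D_L,E_L)$ and has $\mathbb E\,k_n(X)\le nR$ for all $n$ obeys*
$$\mathcal E^+(D)\le\min\{R,E^*(D)\}\qquad\text{for all }D\ge D_L.$$

This contains Theorem 1 of [1]. Two details of that statement need comment.

*Key rate exactly $R$.* For a code of fixed key rate $R$, (P1) forces $R\le\log|\mathcal X|$. Likewise (P3) forces $|\mathcal Y_n|\ge2^{\lfloor nR\rfloor}$, hence $R\le R_L+\delta$. So the last sentence of (a) covers every case in which these requirements are compatible. For larger $R$, one obtains nominal key rate $R$, with the same compression and secrecy, by ignoring the surplus key bits.

*The inequality in (1).* The corresponding formula in [1] is printed with "$\ge D_L$". At $D_L=0$, a case that [1] includes, it must be read as "$>$". For $D_L>0$ our proof covers both readings.

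## 2. Previous proofs and what is new

Merhav [6] treated exact reconstruction. The lossy theorem is due to Weinberger and Merhav [1]. Their achievability proof has three stages:

1. Construct a packing of distortion balls, using moments of type-class enumerators.
2. Cover a type class by permuted copies of that packing, and control the overlaps.
3. Obtain uniformity over types by modifying source words so that their types lie on a finite grid.

Their converse uses the permutation construction again, to turn a given code into one with constant key length on a type class.

The journal version [2] and Issa and Wagner [3] determine the exponent without assuming (P5) or $D\ge D_L$. The proof in [3] is the simplest earlier one that I know, and its authors describe it as significantly simpler than [2]. For each source type they generate many random rate-distortion codebooks, let the key select one, and analyse the eavesdropper's success against this ensemble. They consider fixed key rates, so their theorem does not contain (b). We do not reprove the more general formula of [2, 3].

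In all these proofs, a specially constructed random code must both cover a type class and conceal the source. **The new step here is to separate the two tasks.** Lemma 1 takes a finished compressor and changes only its labels. There are then no overlaps between distortion balls to control, no joint types of source, reproduction and estimate, and no key-indexed family of codebooks. The compressor's messages may have very unequal probabilities, and sorting them deals with this.

The proof also gives more than [1] states:

- The secrecy bound is non-asymptotic and holds for every source and compressor. The message length and the reproductions are unchanged. It is observed in [1] that the labelling matters for secrecy; we show that choosing it well is enough.
- Part (a) holds with $\delta=0$ and with no loss in the exponent.
- Part (b) holds without (P1)–(P3).

Several ingredients are borrowed. Revealing a bin and padding the index within it is a standard cipher; see [7, 4]. Hanawal and Sundaresan [5] group messages of similar probability to defend a general source against exact guessing. Schieler and Cuff [4] combine a Chernoff bound with a union bound over the eavesdropper's estimates. The two attacks in the converse are those of [1]. Lemmas 2 and 3 are classical and involve no key. We prove them for completeness.

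## 3. Encrypting an arbitrary compressor

In this section $X$ is any random variable, and $M$ is a function of $X$ with values in a set of $2^b$ messages. Let $\mathcal B$ be a nonempty finite family of sets of source values. The eavesdropper will name a set $B\in\mathcal B$ and succeed if $X\in B$. Fix an integer $k$ with $0\le k\le b$, and put
$$K=2^k,\qquad \lambda=b+\log|\mathcal B|.$$

We place the messages in an array with $K$ columns and with rows $0,1,\dots,2^{b-k}-1$. Divide the rows into the *blocks*
$$\{0\},\quad\{1\},\quad\{2,3\},\quad\{4,5,6,7\},\quad\dots$$
Let $L_i$ be the number of rows in the block containing row $i$. Each block contributes $1$ to $\sum_i1/L_i$, so this sum equals $b-k+1$.

**Lemma 1.** *The messages can be placed, one in each position, so that for every row $i$ and every $B\in\mathcal B$,*
$$\mathbb P[X\in B,\ \mathrm{row}(M)=i]\le\frac1{L_i}\Big(2\,\mathbb P[X\in B]+\frac\lambda K\Big).\tag{2}$$

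*Proof.* For $i=0$, (2) holds for any placement, since $L_0=1$.

**Sort.** Fill the array row by row, in order of decreasing probability. For $i\ge1$, the block containing row $i$ is preceded by $L_i$ full rows, hence by $KL_i$ messages. Each message in this block therefore has probability at most $1/(KL_i)$.

**Shuffle.** Independently for each block and each column, permute uniformly at random the entries of that column within that block. Write $\mathbf E$ for expectation over this shuffle.

Fix $i\ge1$ and $B\in\mathcal B$, and let $q(m)=\mathbb P[X\in B,\ M=m]$. Let $m_j$ be the message that lands in row $i$ and column $j$. Put
$$\xi_j=KL_i\,q(m_j),\qquad S=\sum_j\xi_j.$$
Thus $S$ is $KL_i$ times the left side of (2). The $\xi_j$ lie in $[0,1]$ by the sorting. They are independent because they come from different columns. Each message of the block lands in row $i$ with probability $1/L_i$, so
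$$\mathbf ES\le K\sum_mq(m)=K\,\mathbb P[X\in B].$$
Since $2^t\le1+t$ on $[0,1]$,
$$\mathbf E\,2^S\le\prod_j(1+\mathbf E\xi_j)\le e^{\mathbf ES}\le2^{2K\mathbb P[X\in B]}.$$
By Markov's inequality, $S>2K\,\mathbb P[X\in B]+\lambda$ has probability at most $2^{-\lambda}$. There are fewer than $2^b|\mathcal B|=2^\lambda$ pairs $(i,B)$ with $i\ge1$. So some shuffle avoids all these events, and it satisfies (2). ∎

**Pad.** Fix such an array and make it public. Label the columns by $k$-bit strings. With a uniform $k$-bit key $U$ independent of $X$, send the $b$-bit cryptogram
$$Y=\big(\mathrm{row}(M),\ \mathrm{col}(M)\oplus U\big).\tag{3}$$
The receiver recovers $M$ exactly, and distinct keys give distinct cryptograms.

The second component of $Y$ is uniform and independent of $(X,M)$. Suppose that on seeing $y$ the eavesdropper names $B_y\in\mathcal B$, and that $\mathbb P[X\in B_y]\le\beta$ for every fixed $y$. Then (2) gives
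$$\mathbb P[X\in B_Y]=\sum_{i,j}\frac1K\,\mathbb P[X\in B_{(i,j)},\ \mathrm{row}(M)=i]\le(b-k+1)\Big(2\beta+\frac\lambda{2^k}\Big).\tag{4}$$
This completes the secrecy analysis.

## 4. Two classical facts without a key

Return to the i.i.d. source. An *$n$-type* is a distribution whose entries are multiples of $1/n$. We use only the following counting facts [9, Chapter 2], in which the implied constants depend only on the alphabet sizes.

- An alphabet $\mathcal A$ has at most $(n+1)^{|\mathcal A|}$ $n$-types.
- There are $2^{nH(Q)+O(\log n)}$ words of type $Q$. Each source word of type $Q$ has probability $2^{-n(H(Q)+\mathrm{KL}(Q\|P))}$.
- If $\mu$ is an $n$-type of a pair $(A,V)$ and the word $v$ has type $\mu_V$, then $(a,v)$ has type $\mu$ for $2^{nH_\mu(A|V)+O(\log n)}$ words $a$.

Write $I(\mu)$ for the mutual information of a joint distribution $\mu$.

**Lemma 2** (type covering; see [8] and [9, Chapter 9]). *There are codebooks $\mathcal C_n\subseteq\mathcal W^n$ of size at most $2^{nR_L+o(n)}$ with the following property. Every $x$ whose type $Q$ satisfies $\rho_L(Q,D_L)\le R_L$ has a codeword $w$ with $d_L(x,w)\le D_L$. The last inequality is strict if $D_L>0$.*

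*Proof.* For such a type $Q$, let the joint distribution $\mu$ attain $\rho_L(Q,D_L)$. Lower each positive entry of $\mu$ to the largest multiple of $1/n$ strictly below it. For each source letter, move the removed mass to a zero-distortion reproduction of that letter.

The result is an $n$-type $\nu$ with source marginal $Q$. Its expected distortion is either zero or strictly below that of $\mu$. Also $\|\nu-\mu\|_1\le2|\mathcal X||\mathcal W|/n$. By uniform continuity of mutual information, $I(\nu)\le R_L+o(1)$, uniformly in $Q$.

Draw a random word by choosing an $n$-type on $\mathcal W$ uniformly, and then a uniform word of that type. For each $x$ of type $Q$, the pair has joint type $\nu$ with probability $2^{-nI(\nu)+O(\log n)}$. This is at least a number $\theta_n=2^{-nR_L-o(n)}$ that does not depend on $Q$.

Draw $\lceil n|\mathcal X|/\theta_n\rceil$ such words independently. The expected number of words $x$ for which the required property fails is at most $|\mathcal X|^ne^{-n|\mathcal X|}<1$. So some outcome has no failure. ∎

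Define the balls and the blind-guessing probability by
$$B(z,D)=\{x:d_E(x,z)\le D\},\qquad\beta_n(D)=\max_{z\in\mathcal Z^n}\mathbb P[X\in B(z,D)].$$

**Lemma 3** (blind guessing). *For every $D\ge0$, $-\frac1n\log\beta_n(D)\to E^*(D)$.*

*Proof.* For $\mu$ on $\mathcal X\times\mathcal Z$, put $F(\mu)=\mathrm{KL}(\mu_X\|P)+I(\mu)$. By definition, $E^*(D)$ is the minimum of $F$ subject to $\mathbb E_\mu d_E\le D$. If $\mu$ is an $n$-type and $z$ has type $\mu_Z$, the counting facts give
$$\mathbb P[(X,z)\text{ has type }\mu]=2^{-nF(\mu)+O(\log n)}.\tag{5}$$
Summing over the feasible types gives $\beta_n(D)\le2^{-nE^*(D)+O(\log n)}$.

Conversely, round the entries of a minimizer down to multiples of $1/n$. Put the removed mass on a pair $(a,c)$ with $P(a)>0$ and $d_E(a,c)=0$. The resulting $n$-types are feasible and converge to the minimizer. They are supported on $\operatorname{supp}P\times\mathcal Z$, and $F$ is continuous on such distributions. So (5) gives $\beta_n(D)\ge2^{-nE^*(D)-o(n)}$. ∎

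## 5. Proof of the theorem

### Achievability

Taking $Q=P$ shows that $E^*(D)\le\log|\mathcal X|$. We may therefore replace $R$ by $\min\{R,\log|\mathcal X|\}$ without changing the claimed exponent.

Let $M$ be the index of a codeword of $\mathcal C_n$ that minimizes $d_L(X,\cdot)$, with ties broken by a fixed rule. Put
$$b=\max\{\lceil\log|\mathcal C_n|\rceil,\ \lceil n(R_L+\delta)\rceil\},\qquad k=\min\{\lfloor nR\rfloor,\ b\}.$$
Add unused messages to make $2^b$ in all. Encrypt by (3), taking $\mathcal B$ to be the family of all balls $B(z,D)$ with $z\in\mathcal Z^n$ and $D\ge0$. The balls with a given centre are nested, so $|\mathcal B|\le|\mathcal Z|^n(|\mathcal X|^n+1)$. Hence $\lambda=O(n)$.

*Compression.* The coding rate $b/n$ tends to $R_L+\delta$. For every key, the receiver outputs the chosen codeword. By Lemma 2, excess distortion occurs only on types with $\rho_L(Q,D_L)>R_L$. By (P4), these have total probability at most $2^{-nE_L+O(\log n)}$.

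*Properties of the key.* The key length is fixed, it is at most $n\log|\mathcal X|$, and $k/n$ converges. This gives (P1) and (P2), and (3) gives (P3). If $R\le R_L+\delta$, then $k=\lfloor nR\rfloor$.

*Secrecy.* If $k=b$, the array has one row, so $Y$ is independent of $X$ and $p_n(D)=\beta_n(D)$. Otherwise $k=\lfloor nR\rfloor$, and (4) gives, for all $D$ at once,
$$p_n(D)\le O(n)\,\beta_n(D)+O(n^2)\,2^{-nR}.$$
Lemma 3 now gives (a). ∎

### Converse

The eavesdropper may ignore $Y$. Thus $p_n(D)\ge\beta_n(D)$, and Lemma 3 gives $\mathcal E^+(D)\le E^*(D)$.

For the other bound, fix $\eta>0$ and put $\ell=\lfloor n(R+\eta)\rfloor$. Markov's inequality gives
$$\mathbb P[k_n(X)\le\ell]\ge\frac\eta{R+\eta}.$$
Since $E_L>0$, the excess-distortion probability tends to zero for each key stream. By bounded convergence, so does its average over key streams. Therefore the event
$$G=\{k_n(X)\le\ell,\ d_L(X,W)\le D_L\}$$
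has probability at least $\eta/(R+\eta)-o(1)$.

Let the eavesdropper choose $\hat U$ independently and uniformly among the $2^{\ell+1}-1$ binary strings of length at most $\ell$. She outputs $z(\varphi_n(Y,\hat U))$, with $z(\cdot)$ from (P5). If $G$ occurs and $\hat U=U$, her distortion is at most $D_L\le D$. Some fixed value of $\hat U$ does at least as well as the random one, so
$$p_n(D)\ge2^{-\ell-1}\Big(\frac\eta{R+\eta}-o(1)\Big).$$
Thus $\mathcal E^+(D)\le R+\eta$. Letting $\eta\downarrow0$ gives (b). ∎

## 6. Two complements

Neither is needed for the theorem.

**The code can be chosen without knowing $P$.** The codes of [1] have this additional feature. Our compressor does not depend on $P$, but the sorting does. To remove the dependence, let $\tau$ be the number of type classes $T\subseteq\mathcal X^n$, and let $\bar P$ be the average of the uniform distributions on them. For every $P$ and every $A\subseteq\mathcal X^n$,
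$$P^n(A)=\tau\sum_TP^n(T)\,\bar P(A\cap T).$$
Apply Lemma 1 to the source $\bar P$ and the family of all sets $B(z,D)\cap T$. Still $\lambda=O(n)$. For a ball $B$, multiply (2) for $B\cap T$ by $\tau P^n(T)$ and sum over $T$. This gives (2) for $B$ under $P^n$, with $\lambda$ replaced by $\tau\lambda$. Since $\tau$ is polynomial in $n$, one sequence of codes satisfies (a) for all $D$ and all $P$ obeying (P4).

**The value of a key without (P5).** In the setting of Section 3, let
$$\beta=\max_{B\in\mathcal B}\mathbb P[X\in B],\qquad a(m)=\max_{B\in\mathcal B}\mathbb P[X\in B,\ M=m],\qquad\gamma=\sum_ma(m).$$
So $\gamma$ is the success probability of an eavesdropper who sees $M$; assume $\gamma>0$. Let $p_{\rm opt}$ be the infimum of the best eavesdropper's success probability over ciphers that use a $k$-bit key and let the receiver recover $M$. Then
$$\max\{\beta,\ 2^{-k}\gamma\}\ \le\ p_{\rm opt}\ \le\ (b-k+1)\big(2\beta+\lambda\,2^{-k}\gamma\big).$$
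The lower bound comes from guessing blindly or guessing the key. For the upper bound, repeat the proof of Lemma 1, sorting by $a(m)$ and dividing each $\xi_j$ by $\gamma$. Then $\xi_j\in[0,1]$ and $\mathbf ES\le K\,\mathbb P[X\in B]/\gamma$, so (2) and (4) hold with $\lambda\gamma$ in place of $\lambda$.

Thus, for any source and compressor, $k$ key bits divide the eavesdropper's success probability by $2^k$ until it reaches the blind-guessing level, up to a factor $(b-k+1)(\lambda+2)$.
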